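\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{An asymptotic formula for spanning tree embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a pseudorandom $d$-regular graph on $n$ vertices with eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$. We prove that the number of labelled embeddings into $G$ of any $n$-vertex tree $T$ of bounded degree is
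\[
 n!\Big(\frac dn\Big)^{n-1}\prod_{i=2}^n\Big(\frac1n\sum_{u,v\in V(T)}(\lambda_i/d)^{\dist(u,v)}\Big)^{-1/2}\exp\big(O(n/d^2)\big).
\]
For $d\gg\sqrt n$ this is an asymptotic formula, where earlier counts of spanning trees of a given shape had an error $e^{o(n)}$. A version for growing degrees shows that the isomorphism class of a uniformly random spanning tree of $G$ is within total variation distance $o(1)$ of that of a uniformly random tree if and only if $d\gg\sqrt n$. The proof uses a cluster expansion whose convergence comes from the spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spanning trees of a prescribed shape}
How many spanning trees of a graph have a prescribed shape? If the shape is ignored, the answer is classical. A $d$-regular graph $G$ on $n$ vertices with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ has
\begin{equation}\label{eq:kirchhoff}
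 \tau(G)=\frac1n\prod_{i=2}^n(d-\lambda_i)
\end{equation}
spanning trees, by Kirchhoff's theorem. The number isomorphic to a given $n$-vertex tree $T$ is $\inj(T,G)/|\Aut(T)|$, where $\inj(T,G)$ counts the injective homomorphisms from $T$ to $G$. Much less is known about this quantity.

Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} recently proved that $\inj(T,G)\le(d/e)^ne^{o_d(1)n}$ for every $T$. They conjectured that $o_d(1)$ can be replaced by $O(\log d/d)$. They also asked for which random or pseudorandom graphs there is a matching lower bound $(d/e)^ne^{-o(n)}$ for all bounded-degree trees.

We show that in pseudorandom graphs there is an analogue of \eqref{eq:kirchhoff} for each individual tree. Call $G$ an \emph{$(n,d,\lambda)$-graph} if $|\lambda_i|\le\lambda$ for all $i\ge2$. The tree enters through its normalised distance polynomial
\[
 W_T(x)=\frac1n\sum_{u,v\in V(T)}x^{\dist_T(u,v)},
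\]
where the sum is over ordered pairs and includes $u=v$. All implicit constants below are absolute unless we say otherwise.

\begin{theorem}\label{thm:main}
There is a constant $C>0$ with the following property. Let $\Delta\ge2$, and let $G$ be an $(n,d,\lambda)$-graph with
\begin{equation}\label{eq:hyp}
 d/\lambda\ge\exp\Big(C\sqrt{\log\Delta\cdot\log(\Delta n/d)}\Big).
\end{equation}
Then every $n$-vertex tree $T$ with maximum degree at most $\Delta$ satisfies
\[
 \inj(T,G)=n!\Big(\frac dn\Big)^{n-1}\prod_{i=2}^nW_T(\lambda_i/d)^{-1/2}\cdot
 \exp\bigg(O\Big(\frac1{d^2}\sum_{v\in V(T)}\deg_T(v)^4\Big)\bigg).
\]
\end{theorem}

For bounded $\Delta$, the last factor is $1+o(1)$ as soon as $d\gg\sqrt n$. In this case \eqref{eq:hyp} only asks that $d/\lambda$ be a large constant when $G$ is dense, and that $d/\lambda\ge\exp(O_\Delta(\sqrt{\log n}))$ in general. If $d/\lambda$ is a fixed power of $n$, then $\Delta$ may also be a small power of $n$. The theorem therefore applies to random regular graphs with $n^{\Omega(1)}\le d\le n/2$, which typically have $\lambda=O(\sqrt d)$~\cite{TY}, and to many explicit graphs.

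For example, when $\Delta=2$ the number of directed Hamilton paths in $G$ is
\[
 n!\Big(\frac dn\Big)^{n-1}\prod_{i=2}^n\sqrt{\frac{d-\lambda_i}{d+\lambda_i}}\cdot e^{O(n/d^2)}.
\]
In the Paley graph on $n$ vertices, any bounded-degree spanning tree $T$ has
\[
 (1+o(1))\,n!\,2^{1-n}\exp\Big(2-\frac1{2n}\sum_v\deg_T(v)^2\Big)
\]
embeddings. At a coarser scale we obtain the following bounds.

\begin{corollary}\label{cor:bounds}
Under the assumptions of Theorem~\ref{thm:main},
\[
 \sqrt n\,(d/e)^ne^{-O(\Delta n/d)}\le\inj(T,G)\le\sqrt n\,(d/e)^ne^{O(n/d)}.
\]
\end{corollary}

The first inequality answers the question from~\cite{BBKW} for graphs satisfying \eqref{eq:hyp}. The second proves their conjecture for these pairs $(T,G)$, since $\log n\le n\log d/d$. We do not prove the conjecture for arbitrary host graphs.

\subsection{The shape of a random spanning tree}
Let $\mathcal T_G$ be a uniformly random spanning tree of $G$. When $G$ is regular of large degree, $\mathcal T_G$ resembles the uniformly random tree $\mathcal T_{K_n}$ in several respects. The two have the same local limit~\cite{NP}, and for dense expanders they have the same scaling limit~\cite{AS}. Theorem~\ref{thm:main} lets us decide whether \emph{any} property of the unlabelled tree tells them apart. Let $D(G)$ be the total variation distance between the isomorphism classes of $\mathcal T_G$ and $\mathcal T_{K_n}$.

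\begin{theorem}\label{thm:tv}
Consider a sequence of $(n,d,\lambda)$-graphs $G$, with $n\to\infty$, that satisfy \eqref{eq:hyp} for $\Delta=\log n$. Then $D(G)\to0$ if and only if $d/\sqrt n\to\infty$. If $d/\sqrt n\to0$, then $D(G)\to1$.
\end{theorem}

The hypothesis holds whenever $d/\lambda\ge\exp(2C\sqrt{\log n\log\log n})$. Above the threshold, every limit theorem in distribution for the shape of a uniformly random tree transfers unchanged to $\mathcal T_G$. This includes joint laws of local and global parameters, such as the number of leaves, the diameter and the size of the automorphism group.

\subsection{Related results}

\subsubsection{Counting spanning structures}
Krivelevich~\cite{KrivHam} counted Hamilton cycles in $(n,d,\lambda)$-graphs up to a factor $e^{o(n)}$. The same precision was obtained by Cuckler and Kahn~\cite{CK} for Hamilton cycles in Dirac graphs, and by Joos and Schrodt~\cite{JS} for oriented trees in digraphs of large minimum semidegree. Finer results are available when one averages over a random host graph, as in the work of Janson~\cite{Janson} and of Greenhill, Isaev and McKay~\cite{GIM}.

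For a deterministic host, the closest precedents are McCullagh's determinantal approximation to the permanent~\cite{McC} and the asymptotic count of transversals in quasirandom Latin squares by Eberhard, Manners and Mrazovi\'c~\cite{EMM}. Yi~\cite{Yi} recently gave a deterministic approximation scheme for perfect matchings in dense regular expanders.

\subsubsection{Spanning trees in pseudorandom graphs}
Even the existence of a copy of $T$ is not obvious. Han and Yang~\cite{HY} proved it for $d/\lambda\ge2\Delta^{5\sqrt{\log n}}$, and Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP} for $d/\lambda\ge C_\Delta\log^3n$. Our proof uses no such theorem, and finds copies of $T$ by counting them.

The study of the isomorphism class of $\mathcal T_G$ in regular graphs began with Lee's anticoncentration bound~\cite{Lee}, which was made asymptotically optimal in~\cite{BBKW}. Wang~\cite{Wang} and Beke~\cite{Beke} determined the exponential growth rate of the number of classes. In a different direction, M\'esz\'aros and Peled~\cite{MP} coupled $\mathcal T_G$ with a random $1$-out subgraph so that their edge sets are close.

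\subsubsection{Cluster expansions}
Several of our tools are borrowed. Expanding around a constant matrix and inverting over set partitions is the approach of~\cite{McC,EMM}. The role of zero-free discs in counting is explained in Barvinok's book~\cite{Barvinok}. Lemma~\ref{lem:heaps} is a form of the expansions of Penrose~\cite{Penrose} and Viennot~\cite{Viennot}. Factorials are encoded by a gamma integral as in Godsil and McKay~\cite{GM}, and the dichotomy between leaves and bare paths is familiar from Krivelevich~\cite{KrivTrees}. The new ingredient is Proposition~\ref{prop:converge}, which proves convergence of an expansion whose terms are too large to be summed in absolute value.

\subsection{Paper organisation}
Section~\ref{sec:overview} sets up the expansion and outlines the argument, and Section~\ref{sec:aux} contains the auxiliary lemmas. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:bounds} in Section~\ref{sec:proof}, and Theorem~\ref{thm:tv} in Section~\ref{sec:tv}. Section~\ref{sec:concluding} discusses what remains open.

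\section{Proof overview}\label{sec:overview}

The formula has a simple interpretation. Choose a random homomorphism from $T$ to $G$, and record how often each vertex of $G$ is hit. If $A$ is the adjacency matrix, this vector has covariance $W_T(A/d)$ on $\one^\perp$. For a uniformly random map the covariance is the identity. Thus Theorem~\ref{thm:main} says that the two probabilities of being a bijection differ by the determinant that a Gaussian approximation would predict. The vector has $n$ coordinates, each of mean one, so it is far from Gaussian, and the proof takes another route.

\subsection{Expanding around the complete graph}
Write $V=V(G)$, $\eps=\lambda/d$, $\beta_i=\lambda_i/d$ and $B=A/d-J/n$, where $J$ is the all-ones matrix. The eigenvalues of $B$ are $0,\beta_2,\dots,\beta_n$, and
\begin{equation}\label{eq:B}
 B\one=0,\quad \|B\|\le\eps,\quad \tr B=-1,\quad |B_{xy}|\le\frac1d,\quad
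 \sum_y|B_{xy}|\le2,\quad \sum_yB_{xy}^2\le\frac1d.
\end{equation}
Also $\eps\ge1/d$, because $\lambda_n\le-1$. For a multigraph $H$, possibly with loops, put
\[
 \hom(H,B)=\sum_{\psi:V(H)\to V}\ \prod_{uv\in E(H)}B_{\psi(u)\psi(v)},
\]
and let $\inj(H,B)$ be the same sum restricted to injective $\psi$.

A \emph{subforest} is a subgraph of $T$ without isolated vertices, possibly empty, and a \emph{subtree} is a nonempty connected subforest. We write $v(F)$, $e(F)$ and $c(F)$ for the numbers of vertices, edges and components of $F$. Set $\sigma_k=\frac1n\sum_v\deg_T(v)^k$.

Substituting $A_{xy}=\frac dn(1+nB_{xy})$ on each edge of $T$ and expanding gives
\[
 \inj(T,G)=\Big(\frac dn\Big)^{n-1}\sum_Fn^{e(F)}(n-v(F))!\,\inj(F,B),
\]
where $F$ runs over subforests. Let $\Gamma$ have density $s^ne^{-s}/n!$ on $(0,\infty)$ and put $Y=n/\Gamma$. Then $\E Y^k=n^k(n-k)!/n!$ for $0\le k\le n$. Since $e(F)=v(F)-c(F)$, we obtain
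\begin{equation}\label{eq:identity}
 \inj(T,G)=n!\Big(\frac dn\Big)^{n-1}\E\,\Xi(Y),
 \qquad\text{where}\qquad
 \Xi(t)=\sum_Ft^{v(F)}n^{-c(F)}\inj(F,B).
\end{equation}
The variable $Y$ is concentrated near $1$, so the task is to understand $\log\Xi$.

\subsection{Two expansions of the logarithm}
We first show that the Taylor series of $\log\Xi$ converges on a large disc. Its $m$th coefficient is a sum of exponentially many terms. Each is indexed by a forest, and is a sum of products of entries of $B$ in which certain sets of vertices must have distinct images. Taking absolute values of the entries would lose all the information in the spectral gap.

We instead find cancellation inside each term. The expansion is arranged so that it has only $O(m)$ incidences between vertices and distinctness constraints. These constraints can then be replaced by bounded random vertex weights at a cost $2^{O(m)}$. If the forest has many long bare paths, each of them contracts by $\|B\|\le\eps$. Otherwise it has many leaves, and we gain from $B\one=0$ together with the distinctness of their neighbours. Balancing the two cases produces \eqref{eq:hyp}.

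Once convergence is known, only $O(\log d)$ coefficients matter. We evaluate them by a second expansion, indexed by connected multigraphs in which each independent cycle costs a factor $1/d$. Multigraphs with a leaf contribute nothing, cycles sum to $-\frac12\sum_i\log W_T(\beta_i)$, and the rest is the error term.

\section{Auxiliary lemmas}\label{sec:aux}

We begin with the estimate for leaves.

\begin{lemma}\label{lem:leaves}
Let $S\subseteq V$, and let $x_1,\dots,x_k$ be a sequence in $V$ in which no vertex occurs more than $\Delta$ times. Then
\[
 \bigg|\sum_{\substack{y_1,\dots,y_k\in V\setminus S\\ \text{distinct}}}\ \prod_{j=1}^kB_{x_jy_j}\bigg|\le(\eps\sqrt\Delta)^ke^{k+|S|/2}.
\]
\end{lemma}

\begin{proof}
Put $\theta_y=\sum_js_jB_{x_jy}$. The sum is the coefficient of $s_1\cdots s_k$ in $\prod_{y\notin S}(1+\theta_y)$. If $|s_j|=1/(\eps\sqrt\Delta)$ for all $j$, then $\|\theta\|_2^2\le k$ and $\sum_{y\in V}\theta_y=0$ by \eqref{eq:B}. Since $|1+u|\le\exp(\operatorname{Re}u+|u|^2/2)$ for complex $u$,
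\[
 \prod_{y\notin S}|1+\theta_y|\le\exp\Big(\sum_{y\in S}|\theta_y|+\frac k2\Big)
 \le\exp\Big(\sqrt{k|S|}+\frac k2\Big)\le e^{k+|S|/2}.
\]
Cauchy's estimate gives the result.
\end{proof}

The next lemma turns a distinctness constraint into vertex weights.

\begin{lemma}\label{lem:phases}
There are complex random variables $(z_x)_{x\in V}$ with $|z_x|=2$ such that, for any $x_1,\dots,x_k\in V$, the expectation $\E\prod_jz_{x_j}$ is $1$ if the $x_j$ are distinct and $0$ otherwise.
\end{lemma}

\begin{proof}
Take independent copies of $z=2e^{i\vartheta}$, where $\vartheta$ has density $(1+\cos\vartheta)/2\pi$ on $[0,2\pi]$. Then $\E z=1$ and $\E z^k=0$ for $k\ge2$.
\end{proof}

A \emph{polymer model} is a finite set of polymers $\gamma$, each with a positive integer size $|\gamma|$ and a weight $w(\gamma)$, together with a symmetric and reflexive relation of \emph{conflict}. A set of polymers is \emph{compatible} if no two distinct members conflict. The \emph{partition function} is $Z(t)=\sum_X\prod_{\gamma\in X}w(\gamma)t^{|\gamma|}$, summed over compatible sets $X$.

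A \emph{heap} is a sequence $(X_0,\dots,X_h)$ of nonempty compatible sets, with $h\ge0$ and $|X_0|=1$, such that for $i\ge1$ every member of $X_i$ conflicts with some member of $X_{i-1}$. Its size is the sum of the sizes of its polymers, and its weight is the product of their weights.

\begin{lemma}\label{lem:heaps}
The coefficient of $t^m$ in $\log Z(t)$ is the sum, over heaps of size $m$, of $(-1)^{r-1}m_0/m$ times the weight of the heap. Here $r=\sum_i|X_i|$, and $m_0$ is the size of the polymer in $X_0$.
\end{lemma}

\begin{proof}
For compatible $X$, write $w_t(X)=\prod_{\gamma\in X}w(\gamma)t^{|\gamma|}$. Let $Z_X$ be the partition function of the polymers that conflict with no member of $X$. Then $w_t(X)Z_X$ is the contribution to $Z$ of the compatible sets containing $X$. By inclusion--exclusion,
\[
 \frac{Z_X}Z=1+\sum_{X'}(-1)^{|X'|}w_t(X')\frac{Z_{X'}}Z,
\]
where $X'$ runs over nonempty compatible sets each of whose members conflicts with a member of $X$. Substitute this repeatedly into the identity $tZ'/Z=\sum_\gamma|\gamma|w(\gamma)t^{|\gamma|}Z_{\{\gamma\}}/Z$ of formal power series.
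\end{proof}

The following two lemmas are used to count terms.

\begin{lemma}\label{lem:count}
Consider sequences $(X_0,\dots,X_h)$ of nonempty sets of items, each item having a positive integer size and a nonnegative weight. Suppose that $X_0$ is a single item from an initial list, and that $X_i$ is a subset of a list determined by $X_{i-1}$. Suppose also that, for some $s>0$, the sum of $\mathrm{weight}\cdot s^{\mathrm{size}}$ is at most $n$ over the initial list, and at most the total size of $X_{i-1}$ over the list determined by $X_{i-1}$. Then the products of the weights, summed over all sequences of total size $m$, come to at most $n(2e/s)^m$.
\end{lemma}

\begin{proof}
Fix the total sizes $m_0,\dots,m_h$ of the sets, in at most $2^m$ ways. The choices of $X_0$ have total weight at most $ns^{-m_0}$. By $1+u\le e^u$, the choices of $X_i$ given $X_{i-1}$ have total weight at most $e^{m_{i-1}}s^{-m_i}$.
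\end{proof}

\begin{lemma}\label{lem:subtrees}
For every vertex $u$ of $T$, we have $\sum_{R\ni u}(8\Delta)^{-v(R)}\le1/2$, where $R$ runs over subtrees. For $1\le k\le4$, there are $O(n\sigma_k)$ subtrees with $k$ edges.
\end{lemma}

\begin{proof}
There are at most $4^k$ rooted plane trees with $k$ edges, so at most $(4\Delta)^k$ subtrees with $k$ edges contain $u$. This gives the first claim. For the second, choose a vertex $u$ of the subtree with largest degree in $T$, and grow the subtree from $u$. Each edge can be chosen in at most $k\deg_T(u)$ ways.
\end{proof}

The \emph{rank} of a connected multigraph $H$ is $e(H)-v(H)+1$. Note that $\hom(H,B)=0$ if $H$ has a vertex of degree one. We write $a_+=\max(a,0)$.

\begin{lemma}\label{lem:hom}
Let $H$ be a connected multigraph with $b$ edges, minimum degree at least two and rank $g$. Then $|\hom(H,B)|\le2^bnd^{-g}$. If $g\le2$, then $|\hom(H,B)|\le\eps^{(b-2g)_+}nd^{-g}$.
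\end{lemma}

\begin{proof}
For the first bound, estimate the $g$ entries outside a spanning tree by $1/d$, and sum along the spanning tree using \eqref{eq:B}.

For the second, \eqref{eq:B} shows that for $k\ge1$ the entries of $B^k$ are at most $\eps^{(k-2)_+}/d$ in modulus, and its Frobenius norm is at most $\eps^{k-1}\sqrt{n/d}$. If $g=1$, then $H$ is a cycle and $\hom(H,B)=\tr B^b$. If $g=2$, then $H$ is either a theta graph or two cycles joined by a path of length $k\ge0$. Accordingly, $\hom(H,B)$ equals
\[
 \sum_{x,y}(B^i)_{xy}(B^j)_{xy}(B^k)_{xy}
 \qquad\text{or}\qquad
 \sum_{x,y}(B^i)_{xx}(B^k)_{xy}(B^j)_{yy},
\]
with $i+j+k=b$. In the first sum, use the entry bound for $B^i$ and Cauchy--Schwarz. In the second, use the entry bounds for $B^i$ and $B^j$, and $\|B^k\|\le\eps^k$.
\end{proof}

Finally, we deal with the expectation in \eqref{eq:identity}.

\begin{lemma}\label{lem:gamma}
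There is a constant $c>0$ with the following property. Let $\Xi$ be a polynomial of degree at most $n$. Suppose that $\Xi=e^K$ on the disc $|t|\le10$, where $K$ is analytic, real on the real axis, and bounded in modulus by some $N\in[1,cn]$. Then $\E\,\Xi(Y)=\Xi(1)\exp(O(N^2/n))$.
\end{lemma}

\begin{proof}
We have $\E Y=1$ and $\E(Y/8)^n\le(e/8)^n\le e^{-n}$. Put $X=(Y-1)1_{\{Y\le8\}}$, so that $|\E X|\le8e^{-n}$. For $y\ge8$, the maximum principle applied to $t^n\Xi(1/t)$ gives $|\Xi(y)|\le(y/8)^ne^N$. Hence
\[
 \E\,\Xi(Y)/\Xi(1)=\E\,e^{K(1+X)-K(1)}+O(e^{2N-n}).
\]
By Cauchy's estimates, $K(1+X)-K(1)=aX+O(NX^2)$, where $a=K'(1)=O(N)$.

Since $|X|\le\min(7,8|\Gamma/n-1|)$, the Chernoff bound for $\Gamma$ shows that $X$ is subgaussian with variance proxy $O(1/n)$. Thus $\E X^2=O(1/n)$ and $\log\E e^{2aX}=O(N^2/n)$. If $c$ is small, then also $\log\E e^{O(NX^2)}=O(N/n)$. By Jensen's inequality and Cauchy--Schwarz, the last expectation in the display lies between $e^{-O(N/n)}$ and $e^{O(N^2/n)}$. The term $O(e^{2N-n})$ is negligible.
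\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We take $C$ sufficiently large throughout. Set
\[
 L=2+\Big\lceil\frac{\log(n/d)}{\log(1/\eps)}\Big\rceil,
\]
so that $\eps^{L-2}\le d/n$. Condition \eqref{eq:hyp} gives $\log(1/\eps)\ge C\log\Delta$ and $\log^2(1/\eps)\ge C^2\log\Delta\log(n/d)$. It follows that $L\log\Delta\le4\log(1/\eps)/C$, and so
\begin{equation}\label{eq:small}
 \eps\le\Delta^{-CL/4}\qquad\text{and}\qquad d\ge1/\eps\ge\Delta^C.
\end{equation}
Let $K(t)=\sum_{m\ge1}\kappa_mt^m$ be the Taylor series of $\log\Xi(t)$ at zero. Its coefficients are real.

\subsection{Convergence}

\begin{proposition}\label{prop:converge}
We have $|\kappa_m|\le n\Delta^{-300m}$ for all $m\ge1$. In particular, $\Xi=e^K$ on the disc $|t|\le10$.
\end{proposition}

\begin{proof}
Take as polymers the pairs $(R,\phi)$, where $R$ is a subtree and $\phi:V(R)\to V$ is injective. The size of $(R,\phi)$ is $v(R)$, and its weight is $n^{-1}\prod_{uv\in E(R)}B_{\phi(u)\phi(v)}$. Two polymers conflict if their subtrees share a vertex or their images share a vertex. A compatible set is a subforest with an injective map to $V$, so the partition function is $\Xi$. We apply Lemma~\ref{lem:heaps}, writing a heap as $(F_0,\phi_0),\dots,(F_h,\phi_h)$.

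\smallskip\noindent\emph{Grouping the heaps.}
Fix an ordering of $V(T)$. Let $i\ge1$, and let $R$ be a component of $F_i$ that shares no vertex with $F_{i-1}$. Then the image of $R$ meets the image of $\phi_{i-1}$. Let $u$ be the first vertex of $R$ such that $\phi_i(u)=\phi_{i-1}(u')$ for some $u'$, which is necessarily unique. We call $(u,u')$ the \emph{link} of $R$. The \emph{scheme} of the heap consists of $F_0,\dots,F_h$ and all the links.

Give weight $n^{-j}$ to a scheme with $j$ links. We apply Lemma~\ref{lem:count} with $s=1/(8\Delta)$. The items are subtrees, of weight $1$, and subtrees with a link, of weight $1/n$. By Lemma~\ref{lem:subtrees}, the subtrees meeting $F_{i-1}$ contribute at most $v(F_{i-1})/2$ to the relevant sum. So do the linked subtrees, since there are at most $n\,v(F_{i-1})$ choices for the link. Thus
\begin{equation}\label{eq:schemes}
 \text{the schemes of size $m$ have total weight at most }n(44\Delta)^m.
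\end{equation}

Fix a scheme of size $m$ with $r$ subtrees and $j$ links. From now on, regard $F_0,\dots,F_h$ as disjoint copies. Let $U_i\subseteq V(F_i)$ consist of the vertices in linked components that precede the vertex $u$ of their link. Put $U_0=U_{h+1}=\varnothing$ and
\[
 I_i=V(F_i)\cup U_{i+1},\qquad\text{so that}\qquad\sum_i|I_i|\le2m.
\]
Maps $\phi_0,\dots,\phi_h$ form a heap with this scheme if and only if their union takes equal values on the two vertices of each link and is injective on each $I_i$.

Let $H$ be obtained from the union of the $F_i$ by identifying the two vertices of each link. Each subtree is attached to the earlier ones in at most one vertex, so $H$ is a forest with $r-j$ components. It has $b=m-r\ge m/2$ edges and no isolated vertices. The heaps with this scheme have total weight $n^{-j}\val$, where
\[
 \val=n^{-c(H)}\sum_{\psi:V(H)\to V}\ \prod_{uv\in E(H)}B_{\psi(u)\psi(v)}\prod_i1\{\psi\text{ is injective on }I_i\}.
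\]
We claim that
\begin{equation}\label{eq:val}
 |\val|\le\big(15\,\eps^{1/(128L)}\big)^m.
\end{equation}
Let $k$ be the number of leaves of $H$.

\smallskip\noindent\emph{Case 1: $k\le b/(4L)$.}
A path is \emph{bare} if its internal vertices have degree two in $H$. The edges of $H$ split into at most $2k$ maximal bare paths. Hence $H$ contains at least $b/L-2k\ge b/(2L)$ edge-disjoint bare paths of length $L$.

Replace each indicator in $\val$ by an expectation, using an independent copy of the variables of Lemma~\ref{lem:phases} for each $I_i$. Fix an outcome of these variables. After taking out a factor of at most $2^{2m}$, we have an unconstrained sum over $\psi$ in which each vertex $u$ of $H$ carries a weight of modulus one depending on $\psi(u)$.

Sum over the internal vertices of the chosen bare paths. This replaces each such path by a matrix $B\Theta_1B\cdots\Theta_{L-1}B$, where the $\Theta_l$ are diagonal and unitary. By \eqref{eq:B}, its rows and columns have $\ell^2$-norm at most $d^{-1/2}\eps^{L-1}$. Their $\ell^1$-norm is therefore at most $\sqrt{n/d}\,\eps^{L-1}\le\eps^{L/2}$. On the other edges, the rows and columns of $B$ have $\ell^1$-norm at most $2$. Taking absolute values and summing towards a root in each component gives
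\[
 |\val|\le4^m2^m\eps^{b/4}\le8^m\eps^{m/8},
\]
which implies \eqref{eq:val}.

\smallskip\noindent\emph{Case 2: $k>b/(4L)$.}
A leaf of $H$ is a leaf of a unique $F_i$ and belongs to no link, since identifying vertices adds their degrees. Discard one end of each isolated edge of $H$. Classify the remaining leaves by the parity of $i$ and by whether they lie in $U_i$, and let $\Lambda$ be the largest of the four classes. Then $|\Lambda|\ge k/8\ge m/(64L)$, and no two vertices of $\Lambda$ are adjacent. Write $\Lambda_i=\Lambda\cap V(F_i)$.

Fix $\psi$ outside $\Lambda$ so that it is injective on each $I_i\setminus\Lambda$, and sum over the images of $\Lambda$. By the parity condition, no constraint involves two different sets $\Lambda_i$, so the sum factorises over $i$. The vertices of $\Lambda_i$ must have distinct images avoiding a set $S_i$. This set is $\psi(I_i\setminus\Lambda)$, together with $\psi(I_{i-1}\setminus\Lambda)$ if $\Lambda_i\subseteq U_i$. Summing over those $i$ with $\Lambda_i\ne\varnothing$, we have $\sum_i|S_i|\le2m$.

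The neighbours of $\Lambda_i$ lie in $I_i\setminus\Lambda$, so they have distinct images, and each is adjacent to at most $\Delta$ vertices of $\Lambda_i$. Lemma~\ref{lem:leaves} now bounds the sum over the images of $\Lambda$ by $(\eps\sqrt\Delta)^{|\Lambda|}e^{2m}$. The remaining sum is at most $n^{c(H)}2^m$ when taken with absolute values. Since $\eps\sqrt\Delta\le\sqrt\eps$ and $2e^2<15$, we again obtain \eqref{eq:val}.

\smallskip
The factor $(-1)^{r-1}m_0/m$ in Lemma~\ref{lem:heaps} depends only on the scheme. Hence \eqref{eq:schemes}, \eqref{eq:val} and \eqref{eq:small} give
\[
 |\kappa_m|\le n\big(660\,\Delta\,\eps^{1/(128L)}\big)^m\le n\big(660\,\Delta^{1-C/512}\big)^m\le n\Delta^{-300m}.\qedhere
\]
\end{proof}

\subsection{The leading term}
Write $W_T(x)=1+\sum_{k\ge1}a_kx^k$. Then $na_k$ is the number of directed paths with $k$ edges in $T$, so $a_1\le2$, $a_2\le\sigma_2$ and $a_k\le\Delta^k$. Define
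\[
 K_1(t)=-\frac12\sum_{i=2}^n\log\Big(1+\sum_{k\ge1}a_kt^{k+1}\beta_i^k\Big).
\]
By \eqref{eq:small}, the inner sum has modulus at most $1/2$ for $|t|\le\Delta^{300}$. So $K_1$ is analytic and bounded by $n$ on this disc, and its $m$th Taylor coefficient has modulus at most $n\Delta^{-300m}$.

\begin{proposition}\label{prop:leading}
For $|t|\le10$, we have $K(t)=K_1(t)+O(n\sigma_4/d^2)$.
\end{proposition}

\begin{proof}
Let $M=\lfloor\log d/(100\log\Delta)\rfloor$. By the bounds on their coefficients, the terms of degree greater than $M$ in $K$ and $K_1$ contribute $O(n/d^2)$. It remains to compare the terms of degree at most $M$.

For a partition $\pi$ of $V(F)$, let $F/\pi$ be the multigraph obtained by identifying each block to a vertex and keeping all edges. Put $\mu(\pi)=\prod_{S\in\pi}(-1)^{|S|-1}(|S|-1)!$. M\"obius inversion gives $\inj(F,B)=\sum_\pi\mu(\pi)\hom(F/\pi,B)$.

Splitting $F/\pi$ into components shows that $\Xi$ is also the partition function of the following model. The polymers are the pairs $\gamma=(F,\pi)$ for which $F$ is nonempty and $F/\pi$ is connected with minimum degree at least two. Their sizes and weights are
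\[
 |\gamma|=v(F),\qquad w(\gamma)=\mu(\pi)\,n^{-c(F)}\hom(F/\pi,B),
\]
and two polymers conflict if their subforests share a vertex. Let $g(\gamma)\ge1$ be the rank of $F/\pi$, and define the rank of a heap as the sum of the ranks of its polymers. We apply Lemma~\ref{lem:heaps} to this model.

\smallskip\noindent\emph{Counting heaps.}
Define
\[
 \tilde w(\gamma)=|\mu(\pi)|\,n^{1-c(F)}(2|\gamma|^2)^{-g(\gamma)}.
\]
Consider polymers of size $m$ and rank $g$ whose subforest has $c$ components and contains a given vertex $u$. By Lemma~\ref{lem:subtrees}, there are at most $(8\Delta)^mn^{c-1}/(c-1)!$ choices for $F$. The partition has $m-q$ blocks, where $q=c-1+g$. The sum of $|\mu(\pi)|$ over all such partitions counts permutations of $m$ points with $m-q$ cycles. It is the $q$th elementary symmetric function of $1,\dots,m-1$, and so is at most $m^{2q}/q!$. Therefore
\[
 \sum_{\gamma\ni u,\ |\gamma|=m}\tilde w(\gamma)\le(8\Delta)^m\sum_{g\ge1}2^{-g}\sum_{c\ge1}\Big(\frac{m^{c-1}}{(c-1)!}\Big)^2\le(60\Delta)^m.
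\]
Lemma~\ref{lem:count} with $s=1/(120\Delta)$ now gives
\begin{equation}\label{eq:heapcount}
 \sum_{\text{heaps of size }m}\ \prod_\gamma\tilde w(\gamma)\le n(660\Delta)^m.
\end{equation}

\smallskip\noindent\emph{Rank at least three.}
By Lemma~\ref{lem:hom}, a heap of size $m$ and rank $g$ has weight at most $2^m(2m^2/d)^g\prod\tilde w(\gamma)$ in modulus. Note that $M\le\log d$ and $13200\Delta\le\Delta^{15}$. By \eqref{eq:heapcount}, the heaps of size at most $M$ and rank at least three contribute at most
\[
 n\Big(\frac{2M^2}d\Big)^3\sum_{m\le M}(13200\Delta)^m=O\big(nd^{-2.85}\log^6d\big)=O(n/d^2).
\]

\smallskip\noindent\emph{Rank two.}
Such a heap has $r\in\{1,2\}$ polymers. Suppose that their subforests have $m$ vertices, $b\ge m/2$ edges and $c$ components in total.

If $b\ge5$, then $b-4\ge m/10$, and Lemma~\ref{lem:hom} bounds the weight by $\eps^{m/10}(2m^2/d)^2\prod\tilde w(\gamma)$. By \eqref{eq:heapcount} and \eqref{eq:small}, these heaps contribute $O(n/d^2)$.

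If $b\le4$, then the weight is $O(n^{r-c}/d^2)$. The union $F^*$ of the subforests has at most four edges and at most $c-r+1$ components, so the weight is $O(n^{1-c(F^*)}/d^2)$. Each $F^*$ arises from $O(1)$ heaps. By Lemma~\ref{lem:subtrees}, the sum of $n^{-c(F^*)}$ over all $F^*$ whose components have $k_1,\dots,k_l$ edges is $O(\sigma_{k_1}\cdots\sigma_{k_l})$. This is $O(\sigma_4)$, because $1\le\sigma_k\le\sigma_4^{k/4}$ for $k\le4$. So these heaps contribute $O(n\sigma_4/d^2)$.

\smallskip\noindent\emph{Rank one.}
Here the heap is a single polymer, and $F/\pi$ is a cycle. Each block of $\pi$ is then a vertex of degree two or a pair of leaves. Thus $F$ consists of $c$ paths, which $\pi$ glues end to end, and $w(\gamma)=(-1)^cn^{-c}\tr B^{e(F)}$. By choosing a first path and a direction, each such polymer gives exactly $2c$ sequences $(Q_1,\dots,Q_c)$ of vertex-disjoint directed paths in $T$.

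On the other hand, expanding the logarithm gives
\[
 K_1(t)=\sum_{c\ge1}\frac{(-1)^c}{2c}\,n^{-c}\sum_{Q_1,\dots,Q_c}t^{m}\tr B^{b},
 \qquad m=\sum_lv(Q_l),\quad b=\sum_le(Q_l).
\]
The inner sum is over all sequences of directed paths with at least one edge each. The disjoint sequences give exactly the heaps of rank one, so we need only bound the others. They have $b\ge2$, and hence $|\tr B^b|\le\eps^{b-2}n/d$.

Those with $b=2$ are pairs of intersecting edges. There are $O(n\sigma_2)$ of them, and they contribute $O(\sigma_2/d)$. For $b\ge3$ we have $b-2\ge m/6$. Given $m$, there are at most $2^m$ choices for the lengths, at most $m^2$ choices for two positions in different paths that coincide, and then at most $n^{c-1}\Delta^m$ sequences. These contribute at most $d^{-1}\sum_mm^2(20\Delta\eps^{1/6})^m=O(1/d)$. As $d\le n$, both contributions are $O(n\sigma_4/d^2)$.
\end{proof}

\subsection{Completing the proof}

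\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|t|\le10$ and $|x|\le\eps$, the bounds on the $a_k$ and \eqref{eq:small} give
\[
 \log\Big(1+\sum_{k\ge1}a_kt^{k+1}x^k\Big)=a_1t^2x+O(\sigma_2x^2).
\]
Since $\sum_{i\ge2}\beta_i=-1$ and $\sum_{i\ge2}\beta_i^2\le n/d$, we have $K_1(t)=O(n\sigma_2/d)$. Also $\sigma_4\le\Delta^4\le d$, so Proposition~\ref{prop:leading} gives $K(t)=O(n\sigma_2/d)$ on the disc $|t|\le10$.

By \eqref{eq:small}, the ratio $\sigma_2/d$ is as small as we like. We may therefore apply Lemma~\ref{lem:gamma} with $N=O(n\sigma_2/d)$, and then $N^2/n=O(n\sigma_4/d^2)$. This yields
\[
 \log\E\,\Xi(Y)=K(1)+O(n\sigma_4/d^2)=-\frac12\sum_{i=2}^n\log W_T(\beta_i)+O(n\sigma_4/d^2).
\]
The theorem follows from \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
By Stirling's formula, $n!(d/n)^{n-1}=\sqrt n\,(d/e)^ne^{O(n/d)}$, and the error term of Theorem~\ref{thm:main} is $O(n/d)$. The lower bound follows from $K_1(1)=O(n\sigma_2/d)$ and $\sigma_2\le2\Delta$. For the upper bound, $a_2\ge0$ gives $W_T(x)\ge1+a_1x-x^2$ for $|x|\le\eps$. Hence $\log W_T(x)\ge a_1x-O(x^2)$, and so $K_1(1)\le O(n/d)$.
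\end{proof}

\section{Random spanning trees}\label{sec:tv}

Below the threshold, the number of leaves already distinguishes the two random trees.

\begin{lemma}\label{lem:ust}
Let $G$ be an $(n,d,\lambda)$-graph with $\eps=\lambda/d\le1/4$. The number of leaves of $\mathcal T_G$ has variance $O(n)$ and mean
\[
 \frac ne-(1+O(\eps))\frac n{2ed}+O(1).
\]
\end{lemma}

\begin{proof}
Pemantle and Peres~\cite{PP} proved that a $1$-Lipschitz function $f$ of the edge set satisfies
\[
 \Pr(|f(\mathcal T_G)-\E f(\mathcal T_G)|\ge a)\le2e^{-a^2/(8n)}.
\]
The number of vertices of degree one is $2$-Lipschitz, which gives the variance bound.

Fix $v\in V$, and write $\delta_x$ for the standard basis vectors. By the transfer-current theorem~\cite{BP}, the neighbours of $v$ in $\mathcal T_G$ form a determinantal subset of $N_G(v)$ with kernel
\[
 M_v(x,y)=\frac1d\big\langle\delta_v-\delta_x,\ (I-B)^{-1}(\delta_v-\delta_y)\big\rangle.
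\]
The degree of $v$ is therefore distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $M_v$~\cite{HKPV}.

The matrix $(I-B)^{-1}-I=\sum_{k\ge1}B^k$ has norm at most $2\eps$ and entries $O(1/d)$. Thus $\tr M_v=2+\alpha_v$ with $\alpha_v=O(1/d)$. Since the degrees in $\mathcal T_G$ sum to $2n-2$, we have $\sum_v\alpha_v=-2$.

From $\sum_{y\in N_G(v)}(\delta_v-\delta_y)=d(I-B)\delta_v-\frac dn\one$ we obtain $M_v\one=\one$. If $f$ is supported on $N_G(v)$ and has sum zero, then $\langle f,M_vf\rangle=\frac1d\langle f,(I-B)^{-1}f\rangle$. So the other eigenvalues $q_1,\dots,q_{d-1}$ all lie in $[(1-2\eps)/d,(1+2\eps)/d]$, and they sum to $1+\alpha_v$. Using $\eps\ge1/d$, we find that $v$ is a leaf with probability
\[
 \prod_j(1-q_j)=\frac1e\Big(1-\alpha_v-\frac{1+O(\eps)}{2d}\Big).
\]
Summing over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
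Note that $\eps\to0$. Suppose first that $d=O(\sqrt n)$. By Lemma~\ref{lem:ust}, applied to $G$ and to $K_n$, the expected numbers of leaves in $\mathcal T_G$ and $\mathcal T_{K_n}$ differ by some $\zeta=\Theta(n/d)$. Let $p$ and $p'$ be the laws of these two numbers, and let $k_0$ be the average of their means. By Cauchy--Schwarz,
\[
 \zeta^2=\Big(\sum_k(k-k_0)(p_k-p'_k)\Big)^2
 \le\sum_k|p_k-p'_k|\cdot\sum_k(k-k_0)^2(p_k+p'_k)
 \le D(G)\big(\zeta^2+O(n)\big).
\]
Hence $D(G)$ is bounded away from zero, and it tends to one if $d=o(\sqrt n)$. By passing to subsequences, we see that $D(G)\to0$ forces $d/\sqrt n\to\infty$.

Now suppose that $d/\sqrt n\to\infty$. For an $n$-vertex tree $T$, put
\[
 \rho(T)=\frac{\Pr(\mathcal T_G\cong T)}{\Pr(\mathcal T_{K_n}\cong T)}=\frac{\inj(T,G)}{\tau(G)}\cdot\frac{n^{n-2}}{n!}.
\]
If $T$ has maximum degree at most $\log n$, then Theorem~\ref{thm:main} and \eqref{eq:kirchhoff} give
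\begin{equation}\label{eq:ratio}
 \log\rho(T)=-\frac12\sum_{i=2}^n\log\big((1-\beta_i)^2W_T(\beta_i)\big)+O(n\sigma_4/d^2).
\end{equation}
Take $T=\mathcal T_{K_n}$. Since $D(G)=\E(1-\rho(T))_+$, it suffices to show that $\log\rho(T)\to0$ in probability. Each degree in $T$ is distributed as $1+\mathrm{Bin}(n-2,1/n)$. So $\E\sigma_4=O(1)$, and with high probability the maximum degree is at most $\log n$. It remains to bound the sum in \eqref{eq:ratio}.

Given vertex-disjoint trees $R_1,\dots,R_l$ in $K_n$, the probability that $T$ contains all of them is $\prod_jv(R_j)n^{-e(R_j)}$; see~\cite{Moon}. Consequently,
\[
 \E a_k=(k+1)\prod_{j=1}^k(1-j/n)=k+1+O(k^3/n).
\]
Moreover, vertex-disjoint paths appear in $T$ independently. Two intersecting directed paths of length $k$ in a tree meet in a subpath, so they form one of $O(k^3)$ patterns. Each pattern is a tree with at most $2k+1$ vertices, and has at most $(2k+1)n$ embeddings into $T$ in expectation. Thus $\Var(a_k)=O(k^4/n)$, and the random variable
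\[
 \xi=\frac1n+\sum_{k\ge2}2^{-k}|a_k-(k+1)|
\]
has mean $O(n^{-1/2})$. In particular, $\xi\to0$ in probability.

Recall that $a_1=2-2/n$ and $(1-x)^{-2}=\sum_{k\ge0}(k+1)x^k$. When $\xi$ is small and $|x|\le1/2$, it follows that
\[
 \log\big((1-x)^2W_T(x)\big)=-2x/n+O(\xi x^2).
\]
The sum in \eqref{eq:ratio} is then $O(\xi n/d)$. Since $\E[\xi n/d]=O(\sqrt n/d)\to0$, the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Condition \eqref{eq:hyp} is needed in full only for Proposition~\ref{prop:converge}, and it is unlikely to be optimal. Some two-sided spectral gap is necessary, however. Every spanning tree of a connected regular bipartite graph has colour classes of equal size, and a uniformly random tree has this property with probability $o(1)$. We expect that a constant gap is enough.

\begin{conjecture}
Fix $c>0$. If $G$ is an $(n,d,\lambda)$-graph with $\lambda\le(1-c)d$ and $d/\sqrt n\to\infty$, then $D(G)\to0$.
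\end{conjecture}

When $d$ has order $\sqrt n$, the random part of \eqref{eq:ratio} and its error term are both of constant order. It would be interesting to determine the limit of $D(G)$ in this window, presumably by keeping the heaps of rank two.

Finally, our expansion is centred on the complete graph, and it does not apply to hosts with sparse cuts. The conjecture of~\cite{BBKW} that $\inj(T,G)\le(d/e)^n\exp(O(n\log d/d))$ for all trees and all graphs of maximum degree $d$ remains open.

\begin{thebibliography}{99}

\bibitem{AS} E.~Archer and M.~Shalev. The GHP scaling limit of uniform spanning trees of dense graphs. \emph{Random Structures Algorithms} 65, 2024.

\bibitem{Barvinok} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{Beke} C.~Beke. The number of non-isomorphic spanning trees in regular graphs. arXiv:2611.30899, 2026.

\bibitem{BBKW} C.~Beke, V.~Bo\v{s}kovi\'c, N.~Kam\v{c}ev and Y.~Wang. Optimal bounds on spanning tree embeddings. arXiv:2610.08362, 2026.

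\bibitem{BP} R.~Burton and R.~Pemantle. Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. \emph{Ann. Probab.} 21:1329--1371, 1993.

\bibitem{CK} B.~Cuckler and J.~Kahn. Hamiltonian cycles in Dirac graphs. \emph{Combinatorica} 29:299--326, 2009.

\bibitem{EMM} S.~Eberhard, F.~Manners and R.~Mrazovi\'c. Transversals in quasirandom Latin squares. \emph{Proc. Lond. Math. Soc.} 127:84--115, 2023.

\bibitem{GM} C.~D. Godsil and B.~D. McKay. Asymptotic enumeration of Latin rectangles. \emph{J. Combin. Theory Ser. B} 48:19--44, 1990.

\bibitem{GIM} C.~Greenhill, M.~Isaev and B.~D. McKay. Subgraph counts for dense random graphs with specified degrees. \emph{Combin. Probab. Comput.} 30:460--497, 2021.

\bibitem{HY} J.~Han and D.~Yang. Spanning trees in sparse expanders. arXiv:2211.04758, 2022.

\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3:206--229, 2006.

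\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser and M.~Pavez-Sign\'e. Spanning trees in pseudorandom graphs via sorting networks. \emph{Proc. Amer. Math. Soc.} 153:2353--2367, 2025.

\bibitem{Janson} S.~Janson. The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph. \emph{Combin. Probab. Comput.} 3:97--126, 1994.

\bibitem{JS} F.~Joos and J.~Schrodt. Counting oriented trees in digraphs with large minimum semidegree. \emph{J. Combin. Theory Ser. B} 168, 2024.

\bibitem{KrivTrees} M.~Krivelevich. Embedding spanning trees in random graphs. \emph{SIAM J. Discrete Math.} 24:1495--1500, 2010.

\bibitem{KrivHam} M.~Krivelevich. On the number of Hamilton cycles in pseudo-random graphs. \emph{Electron. J. Combin.} 19(1):P25, 2012.

\bibitem{Lee} H.~Lee. Anticoncentration of random spanning trees in almost regular graphs. arXiv:2601.07740, 2026.

\bibitem{McC} P.~McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. \emph{J. Stat. Comput. Simul.} 84:404--414, 2014.

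\bibitem{MP} A.~M\'esz\'aros and Y.~Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554, 2026.

\bibitem{Moon} J.~W. Moon. \emph{Counting Labelled Trees}. Canadian Mathematical Congress, 1970.

\bibitem{NP} A.~Nachmias and Y.~Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields} 182:1133--1161, 2022.

\bibitem{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23:140--160, 2014.

\bibitem{Penrose} O.~Penrose. Convergence of fugacity expansions for classical systems. In \emph{Statistical Mechanics: Foundations and Applications}, Benjamin, 1967.

\bibitem{TY} K.~Tikhomirov and P.~Youssef. The spectral gap of dense random regular graphs. \emph{Ann. Probab.} 47:362--419, 2019.

\bibitem{Viennot} G.~X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, 321--350. Springer, 1986.

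\bibitem{Wang} Y.~Wang. On the number of distinct spanning trees in pseudorandom graphs. arXiv:2605.12742, 2026.

\bibitem{Yi} Z.~Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079, 2026.

\end{thebibliography}
\end{document}
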